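\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Tp}{T_{\rm poly}}
\newcommand{\hT}{\hat T_{\rm poly}}
\newcommand{\tT}{\tilde T_{\rm poly}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\GC}{\mathsf{GC}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\Gred}{\mathsf{G}_{\rm red}}
\newcommand{\sH}{\mathsf{H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\wt}{wt}

\begin{document}
\title{A short computation of the stable cohomology of polyvector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

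\begin{abstract}
We give a short proof of T. Willwacher's theorem expressing the stable adjoint cohomology of polyvector fields through M. Kontsevich's graph complex. Shapiro's lemma and one triangular, null-homotopic operator replace classical invariant theory and the auxiliary complexes of directed graphs.
\end{abstract}
\maketitle

\section{Introduction}
Polynomial polyvector fields on $\R^n$ form the graded commutative algebra $\Tp^{(n)}=\R[x^1,\dots,x^n,\xi_1,\dots,\xi_n]$, with $|x^i|=0$ and $|\xi_i|=1$. Write $\Tp$ for the union of these algebras. The Schouten bracket
\begin{equation}\label{equ:bracket}
[f,g]=\sum_i\Big(\partial_{\xi_i}f\,\partial_{x^i}g+(-1)^{|f|}\,\partial_{x^i}f\,\partial_{\xi_i}g\Big)
\end{equation}
is graded symmetric of degree $-1$, and it makes $\Tp[1]$ a graded Lie algebra. Two completions serve as coefficient modules:
\begin{itemize}
\item $\hT$, whose homogeneous elements are arbitrary formal series of monomials of a given degree in the $\xi_i$;
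\item $\tT=\varprojlim\Tp^{(n)}\subset\hT$, consisting of the series that become polynomials, for every $n$, when the variables of index $>n$ are set to zero.
\end{itemize}

Graphs define cochains on $\Tp$, as recalled in section \ref{sec:recollection}. In this way the cocycles of Kontsevich's graph complex $\GC$ and the wheels $W_n$ give cohomology classes. One more class is given by the derivation $S$ that multiplies a monomial of polynomial degree $m$ by $m-2$. These classes generate the cohomology freely.

\begin{thm}[Willwacher {\cite[Theorem 2]{W}}]\label{thm:main}
We have
\[
H(\Tp,\hT)=H(\Tp,\tT)
=\mathbf{S}\Big(\R S[-2]\oplus\!\!\prod_{n\equiv1\bmod4}\!\!\R W_n[-2]\oplus H(\GC)[-2]\Big)[2],
\]
where $\mathbf S$ is the completed symmetric algebra. A product of generators corresponds to the cup product of their cocycles.
\end{thm}

The proof in \cite{W} describes the $GL_n$-invariant cochains by classical invariant theory, in terms of a new operad of ``xgraphs'', and passes to an inverse limit over $n$. It then reduces xgraphs to directed graphs by a filtration, and quotes from \cite{Wgrt} the comparison of directed with undirected graphs. A remark in \cite[section 5]{W} sketches a second route for $\hT$, due to the referee of that paper. It combines Shapiro's lemma with Kontsevich's computation of the cohomology with trivial coefficients \cite{Kformal}, and leaves the treatment of the constants, and hence of $S$, as extra work.

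Our aim is a complete proof with fewer ingredients. We take up the referee's idea, but apply Shapiro's lemma to the subalgebra
\[
\fp=\{f\in\Tp\mid f\text{ has no linear term}\}.
\]
The constants are in $\fp$, and $S$ simply becomes the graph with one vertex and no edge. The main step is to compute the homology of $\fp$. We consider its chains up to renaming of indices, and an operator $\Omega$ that picks a pair $x^i,\xi_i$ in a chain and gives it an unused index. By Cartan's formula $\Omega$ is zero on homology. By inspection it is triangular, and its kernel is the complex of undirected graphs. Hence these graphs carry all the homology.

Neither invariant theory nor Kontsevich's computation is used, and no xgraphs, directed graph complexes or inverse limits of complexes occur. The one combinatorial fact about graph complexes that we need is known, and is reproved in the appendix. Section \ref{sec:relation} gives further credits.

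\begin{rem}
The proof works over any field of characteristic zero. Cochains with no arguments are included, and the constant cochain $1$ spans $\mathbf S^0$.
\end{rem}

\section{Recollection: Chevalley complexes and graphs}\label{sec:recollection}
Signs follow the Koszul rule throughout.

\subsection{Chevalley complexes}
The chain complex of a graded Lie subalgebra $\fa\subset\Tp$ is $C_\bullet(\fa)=\Sym(\fa[2])$. We write $(f)$ for the generator given by $f\in\fa$. It has the same parity as $f$. The differential is
\[
d\big((f_1)\cdots(f_r)\big)=\sum_{i<j}\pm([f_i,f_j])\,(f_1)\cdots\widehat{(f_i)}\cdots\widehat{(f_j)}\cdots(f_r),
\]
with the sign of moving $f_i,f_j$ to the front. The cochain complex with values in a module $M$ is $C(\fa,M)=\Hom(C_\bullet(\fa),M)[2]$, with its usual differential $\delta$. We omit the overall shift $[2]$ from now on. Two standard facts will be used.

\emph{Cartan's formula.} For $q\in\fa$ let $L_q$ be the derivation of $C_\bullet(\fa)$ with $L_q(f)=([q,f])$. Then $L_q$ is the graded commutator of $d$ with multiplication by $(q)$. So it commutes with $d$ in the graded sense and is zero on homology. Likewise, the action of $q$ on $C(\fa,M)$ is, up to sign, the graded commutator of $\delta$ with the insertion of $q$.

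\emph{Shapiro's lemma} \cite[Chapter XIII, \S4]{CE}. Let $\mathfrak h\subset\fg$ be graded Lie algebras, of any dimension, and let $M=\Hom_{U\mathfrak h}(U\fg,\R)$. Then restriction to $\mathfrak h$ followed by evaluation at $1\in U\fg$ is a quasi-isomorphism $C(\fg,M)\to C(\mathfrak h,\R)$. The usual proof applies in the graded case: by the Poincar\'e--Birkhoff--Witt theorem, the standard resolution of $\R$ over $U\fg$ is also a free resolution over $U\mathfrak h$.

\subsection{Graphs}
Our graphs are finite and undirected, with ordered edges $e_1,\dots,e_k$. They may be empty or disconnected, and may have multiple edges and tadpoles (edges with equal endpoints). Isomorphisms act on vertices and half-edges.

\begin{defi}
The complex $\sG$ is spanned by the graphs without univalent vertices. Isomorphic graphs are identified, with the sign of the induced permutation of the edges. The differential is $d\Gamma=\sum_j(-1)^{j-1}\Gamma/e_j$, where the sum is over the edges that are not tadpoles and $\Gamma/e_j$ denotes contraction.
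\end{defi}

A graph vanishes in $\sG$ exactly when it has an automorphism that is odd on edges. The other graphs give a basis, up to sign. A graph with a multiple edge vanishes, so there are finitely many nonzero graphs with a given number of vertices. The wheel $W_n$ is the cycle with $n\ge1$ edges. A rotation by one step has sign $(-1)^{n-1}$, and for odd $n$ a reflection has sign $(-1)^{(n-1)/2}$. So $W_n\neq0$ exactly for $n\equiv1\bmod4$.

Call a nonempty connected graph \emph{admissible} if it has no tadpoles and all its vertices are at least trivalent. The complex $\GC$ consists of series of admissible graphs. A graph with $r$ vertices and $k$ edges has degree $2r-2-k$, and the differential, dual to $d$, splits vertices. The following fact is proved in Appendix \ref{app:graphs}.

\begin{prop}[{cf. \cite[Proposition 3.4]{Wgrt}}]\label{prop:graphs}
The graphs whose components are isolated vertices, wheels or admissible graphs span a subcomplex $\Gred\subset\sG$. Its inclusion is a quasi-isomorphism.
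\end{prop}

A graph $\Gamma$ with vertices $1,\dots,r$ defines a cochain $\Phi_\Gamma\in C(\Tp,\Tp)$ as follows. Apply to $f_1\otimes\dots\otimes f_r$ the ordered product, over the edges $\{i,j\}$, of the operators
\[
\sum_s\Big(\partial^{(i)}_{x^s}\partial^{(j)}_{\xi_s}+\partial^{(i)}_{\xi_s}\partial^{(j)}_{x^s}\Big),
\]
where the superscripts indicate tensor factors. Then multiply the $r$ factors, and sum over all orderings of the arguments.

This construction is a chain map on $\GC$ and sends wheels to cocycles \cite{Kconj,Wgrt}. Indeed, by the Leibniz rule, a bracket in one argument of $\Phi_\Gamma$ produces all splittings of the corresponding vertex. Those that create a univalent vertex cancel the terms $[f,\Phi_\Gamma(\cdots)]$ of $\delta\Phi_\Gamma$. For an admissible graph, those that subdivide an edge cancel in pairs. For $W_n\ne0$, what remains is a multiple of $W_{n+1}=0$.

The map $S$ is a cocycle because the bracket lowers polynomial degree by two. Since $[f,\cdot\,]$ is a derivation of $\Tp$, the cup product makes $C(\Tp,\Tp)$ a dg commutative algebra, and $\Phi_\Gamma\Phi_{\Gamma'}=\pm\Phi_{\Gamma\sqcup\Gamma'}$. We obtain a map of dg algebras
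\[
\Phi\colon A:=\mathbf{S}\Big(\R S[-2]\oplus\!\!\prod_{n\equiv1\bmod4}\!\!\R W_n[-2]\oplus\GC[-2]\Big)\longrightarrow C(\Tp,\Tp).
\]
Here $A$ is completed with respect to the number of vertices, $S$ counting as one vertex. By the K\"unneth formula, $H(A)[2]$ is the right-hand side in Theorem \ref{thm:main}. So we must show that $\Phi$ becomes a quasi-isomorphism with coefficients in $\hT$ and in $\tT$.

\section{Words and chord diagrams}\label{sec:words}
Call the variables $x^i,\xi_i$ \emph{letters}, and let $V$ be their span. Let $a\mapsto\bar a$ exchange $x^i$ and $\xi_i$. For letters $a,b$, put $\omega(a,b)=1$ if $b=\bar a$, and $\omega(a,b)=0$ otherwise. The space $V^{\otimes N}$ has a basis of \emph{words} of length $N$. The group $\bS_\infty=\bigcup_n\bS_n$ renames indices. The space of coinvariants
\[
X_N=(V^{\otimes N})_{\bS_\infty}
\]
is finite dimensional, with a basis of words up to renaming. The group $\bS_N$ acts on it by permuting positions, with Koszul signs.

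Given a word $w$, choose a pair $(y,\eta)=(x^s,\xi_s)$ whose index does not occur in $w$. For $k<l$, let $P_{kl}w$ be the result of applying the degree zero map
\[
P\colon a\otimes b\longmapsto\omega(a,b)\,(y\otimes\eta+\eta\otimes y)
\]
in positions $k$ and $l$. Its class in $X_N$ does not depend on $s$.

\begin{defi}
The operator $\Omega$ on $X_N$ is $\Omega=N-\sum_{k<l}P_{kl}$.
\end{defi}

Since $P$ commutes with the flip of the two factors, $\Omega$ commutes with $\bS_N$. For example, in $X_2$ we have
\[
\Omega(x^1\otimes x^1)=2\,x^1\otimes x^1,\qquad \Omega(x^1\otimes\xi_1)=x^1\otimes\xi_1-\xi_1\otimes x^1 .
\]

A \emph{chord} of a word is a pair of positions holding $x^i$ and $\xi_i$, where the index $i$ occurs nowhere else in the word. Positions that belong to no chord are \emph{loose}. For a chord $e$, let $\tau_e\in\bS_N$ be the transposition of its two positions. A \emph{chord diagram} is an element $\prod_e(1+\tau_e)\,w$, where $w$ has no loose positions and $e$ runs over its chords. Let $B_N\subset X_N$ be the span of the chord diagrams.

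\begin{lemma}\label{lem:triangular}
We have $X_N=B_N\oplus\Omega X_N$. The operator $\Omega$ is zero on the first summand and invertible on the second.
\end{lemma}
\begin{proof}
Let $w$ be a word with $\ell$ loose positions, and hence $(N-\ell)/2$ chords. If $P_{kl}w\neq0$, then either $\{k,l\}$ is a chord $e$, or both positions are loose. In the first case $P_{kl}w=(1+\tau_e)w$ in $X_N$. In the second case $P_{kl}$ creates a chord and keeps the old ones. Therefore
\begin{equation}\label{equ:triangular}
\Omega w=\Big(\ell+\sum_e(1-\tau_e)\Big)w+(\text{words with fewer loose positions}).
\end{equation}
On the span of the words with a given set of chords, the $\tau_e$ are commuting involutions. So the operator in parentheses is diagonalizable there. Its eigenvalues are $\ell+2j$, where $j$ counts the $\tau_e$ that act by $-1$. The eigenvalue is zero only for $\ell=j=0$, that is, on $B_N$, and in that case \eqref{equ:triangular} has no lower terms. Thus $\Omega$ kills $B_N$ and is invertible on $X_N/B_N$. It follows that $\Omega X_N\to X_N/B_N$ is bijective, which proves the lemma.
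\end{proof}

Next we express $\Omega$ through the action of quadratic polynomials. For letters $a,b$ with different indices, let $L_{ba}$ be the bracket with $(-1)^{|b|}\,b\bar a$. By \eqref{equ:bracket},
\[
L_{ba}=b\,\partial_a-(-1)^{|a||\bar b|}\,\bar a\,\partial_{\bar b}.
\]
This operator preserves $V$, and it acts on $V^{\otimes N}$ by the Leibniz rule.

\begin{lemma}\label{lem:casimir}
If all indices in the word $w$ are at most $n$, then $\Omega w$ is the class of
\[
\Omega_nw:=\frac12\sum_{a,b}L_{ab}L_{ba}\,w .
\]
Here $a$ runs over the letters of index at most $n$, and $b$ over $y=x^{n+1}$, $\eta=\xi_{n+1}$.
\end{lemma}
\begin{proof}
The word $w$ contains neither $y$ nor $\eta$, so
\[
L_{ab}L_{ba}w=(a\partial_b)(b\partial_a)w-(-1)^{|b||\bar a|}(\bar b\partial_{\bar a})(b\partial_a)w .
\]
The first term is $w$ times the number of occurrences of $a$. Its sum over $a$ and $b$ is $2Nw$.

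In the second term the two derivations act in different positions, and these must hold $a$ and $\bar a$. So we may compute on one pair of positions and, by symmetry, on $x^i\otimes\xi_i$. There $(-1)^{|b||\bar a|}(\bar b\partial_{\bar a})(b\partial_a)$ gives $b\otimes\bar b$ for $a=x^i$, and $\bar b\otimes b$ for $a=\xi_i$. (A Koszul sign occurs only for $(a,b)=(x^i,\eta)$, where it cancels the prefactor.) These four terms add up to $2(y\otimes\eta+\eta\otimes y)$. Hence the second terms contribute $-2\sum_{k<l}P_{kl}w$.
\end{proof}

\section{The homology of \texorpdfstring{$\fp$}{p}}\label{sec:homology}
Put $K=C_\bullet(\fp)$ and $\bar K=K_{\bS_\infty}$. A monomial in $K$ is a word divided into parentheses, none of which contains exactly one letter. An empty pair of parentheses stands for $(1)$.

We define a map $\iota\colon\sG\to\bar K$. Let
\[
\theta_j=\tfrac12(x^j\otimes\xi_j+\xi_j\otimes x^j).
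\]
Given a graph $\Gamma$ with $k$ edges, assign the two tensor factors of $\theta_j$ to the two ends of $e_j$. Sort the $2k$ factors of $\theta_1\otimes\dots\otimes\theta_k$ by vertex, and put one pair of parentheses around the factors at each vertex. The result is $\iota\Gamma$. Each $\theta_j$ is symmetric and odd, and indices may be renamed. So $\iota\Gamma$ is independent of the choices and is alternating in the edges.

The goal of this section is the following statement.

\begin{prop}\label{prop:p}
The projection $K\to\bar K$ and the map $\iota\colon\sG\to\bar K$ are quasi-isomorphisms.
\end{prop}

Let $\rho\colon C(\Tp,\hT)\to C(\fp,\R)=K^*$ restrict a cochain to $\fp$ and evaluate its values at the origin. The functional $\rho\Phi_\Gamma$ is invariant under renaming, so it lies in $\bar K^*$.

\begin{lemma}\label{lem:iota}
The map $\iota$ is an injective chain map. For nonzero graphs $\Gamma,\Gamma'$ in $\sG$, the number $\rho\Phi_\Gamma(\iota\Gamma')$ is nonzero if and only if $\Gamma$ and $\Gamma'$ are isomorphic.
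\end{lemma}
\begin{proof}
By \eqref{equ:bracket}, the differential of $K$ is a sum over pairs of letters in different parentheses: move the two letters to the front, apply $\omega$, and merge the two parentheses. In $\iota\Gamma$, only the two ends of an edge pair nontrivially. Moving $\theta_j$ to the front gives the sign $(-1)^{j-1}$, and $\omega(\theta_j)=1$. Hence $d\iota=\iota d$.

To evaluate $\rho\Phi_\Gamma$ on a monomial, one sums over the bijections of its parentheses with the vertices of $\Gamma$, together with compatible bijections of its letters with the half-edges. Each edge contributes $\omega$ of its two letters. On $\iota\Gamma'$, the bijections that contribute are the isomorphisms between $\Gamma$ and $\Gamma'$. Up to a common sign, each contributes the sign of its permutation of the edges. These terms do not cancel, since $\Gamma$ has no odd automorphism. This proves the last claim, and injectivity follows from it.
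\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:p}]
Let $K_n\subset K$ be the subcomplex involving only indices $\le n$. It is a complex of rational representations of $GL_n$, whose Lie algebra acts by the operators $L_q$ with $q=x^i\xi_j$. These are zero on homology. As $GL_n$ is a connected algebraic group, it acts trivially on $H(K_n)$, and so does its subgroup $\bS_n$. By averaging, $K_n\to(K_n)_{\bS_n}$ is a quasi-isomorphism. Taking the direct limit proves the first assertion.

Now fix the number and the sizes of the parentheses, with $N$ letters in total. The corresponding summand of $\bar K$ is the space of coinvariants of $X_N$ under the subgroup of $\bS_N$ that preserves the partition into parentheses. A chord diagram with such a partition is a graph, so the images of the spaces $B_N$ span $\iota(\sG)$. The operator $\Omega$ and the decomposition of Lemma \ref{lem:triangular} are $\bS_N$-equivariant. They therefore descend to $\bar K$:
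\begin{equation}\label{equ:split}
\bar K=\iota(\sG)\oplus\Omega\bar K,
\end{equation}
with $\Omega$ zero on the first summand and invertible on the second.

By Lemma \ref{lem:casimir}, $\Omega$ is computed on the image of $K_n$ by $\Omega_n=\frac12\sum L_{ab}L_{ba}$. By Cartan's formula, $\Omega_n$ is a chain map $K\to K$ that is zero on homology. Hence $\Omega$ commutes with $d$, and \eqref{equ:split} is a direct sum of complexes. By the first assertion, every class in $H(\bar K)$ comes from a cycle in some $K_n$. So $\Omega$ is zero on $H(\bar K)$. On the summand $H(\Omega\bar K)$ it is also invertible, so this summand vanishes.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}

\subsection{Coefficients in \texorpdfstring{$\hT$}{formal series}}
The first derivatives of any $p\in\fp$ vanish at the origin, so $[p,f](0)=0$ for all $f\in\hT$. Thus evaluation at the origin is a map of $\fp$-modules. It induces a map of $\Tp$-modules
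\[
\hT\longrightarrow\Hom_{U\fp}(U\Tp,\R),\qquad f\longmapsto\big(u\mapsto\pm(u\cdot f)(0)\big),
\]
where $U\fp$ and $U\Tp$ are the enveloping algebras of $\fp[1]$ and $\Tp[1]$.

We have $\Tp=\fp\oplus V$. By the Poincar\'e--Birkhoff--Witt theorem, $U\Tp$ is a free $U\fp$-module on the ordered monomials in the letters, with each $x^i$ (which is odd in $\Tp[1]$) occurring at most once. The letters $x^i$ and $\xi_i$ act on $\hT$ as $\partial_{\xi_i}$ and $\partial_{x^i}$. So the map above sends a series to the family of its Taylor coefficients, and it is bijective. By Shapiro's lemma, $\rho$ is a quasi-isomorphism.

The map $\rho$ is multiplicative. Also $(Sf)(0)=-2f(0)$, so $\rho S=-2\rho\Phi_\bullet$, where $\bullet$ is the isolated vertex. Hence $\rho\Phi$ sends a monomial $S^m\Gamma_1\cdots\Gamma_k$ of $A$ to a nonzero multiple of $\rho\Phi_\Gamma$, where $\Gamma$ is the disjoint union of the $\Gamma_i$ and $m$ isolated vertices. This matches the nonzero monomials of $A$ with the basis of $\Gred$. By Lemma \ref{lem:iota}, the composite
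\[
A\xrightarrow{\ \rho\Phi\ }\bar K^*\xrightarrow{\ \iota^*\ }\Gred^*
\]
is diagonal with nonzero entries, so it is an isomorphism of complexes. By Propositions \ref{prop:graphs} and \ref{prop:p}, the second arrow and the inclusion $\bar K^*\to K^*$ are quasi-isomorphisms. So $\rho\Phi\colon A\to K^*$ is a quasi-isomorphism, and therefore so is $\Phi\colon A\to C(\Tp,\hT)$.

\subsection{Coefficients in \texorpdfstring{$\tT$}{the inverse limit}}
It remains to show that the inclusion of $C(\Tp,\tT)$ in $C(\Tp,\hT)$ is a quasi-isomorphism. We retract both onto the same subcomplex.

The element $E_j=x^j\xi_j$ acts as $x^j\partial_{x^j}-\xi_j\partial_{\xi_j}$. Monomials $m\in\Tp$ and $c\in C_\bullet(\Tp)$ are joint eigenvectors of the $E_j$, with weights $\wt(m),\wt(c)\in\bigoplus_j\mathbb Z$. A cochain $\phi$ with values in $\hT$ is given by the coefficients $\phi(c)_m$ of $m$ in $\phi(c)$. Give such a coefficient the weight $\wt(m)-\wt(c)$. The differential preserves weights, so $C(\Tp,\hT)=\prod_\lambda C_\lambda$ as a complex.

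For $\lambda\ne0$, let $j$ be the least index with $\lambda_j\neq0$. By Cartan's formula, insertion of $\pm E_j/\lambda_j$ is a contracting homotopy of $C_\lambda$. These homotopies, with the zero map on $C_0$, form an operator $h$ such that
\[
\delta h+h\delta=1-\pi_0,
\]
where $\pi_0$ is the projection to $C_0$.

A cochain $\phi$ takes values in $\tT$ if and only if, for every $c$ and every large $n$, only finitely many monomials $m\in\Tp^{(n)}$ have $\phi(c)_m\ne0$. Every element of $C_0$ satisfies this condition, because $\Tp^{(n)}$ has at most $2^n$ monomials of a given weight. Moreover $h$ preserves the condition: if $c$ and $m$ involve only indices $\le n$, then $(h\phi)(c)_m$ is a multiple of $\phi((E_j)c)_m$ for some $j\le n$. So $h$ retracts both complexes onto $C_0$, and the theorem is proved. \hfill\qed

\begin{rem}
If the constants are left out of $\fp$, and the isolated vertices out of $\sG$, then Propositions \ref{prop:graphs} and \ref{prop:p} hold with the same proofs. This recovers Kontsevich's computation with trivial coefficients, in the form quoted as Theorem 1 of \cite{W}.
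\end{rem}

\section{Relation to earlier work}\label{sec:relation}
The passage from stable Lie algebra homology to graphs is due to Kontsevich \cite{Kformal}; see \cite{CV} for a detailed account of the even symplectic case. There, as in \cite{W}, one restricts to the invariants of a reductive subalgebra and lists them by the fundamental theorems of invariant theory.

The quadratic polynomials in $\Tp^{(n)}$ form the periplectic Lie superalgebra, whose tensor representations are not completely reducible. The argument of \cite{W} uses its even part $\mathfrak{gl}_n$, whose invariants are directed graphs. Removing the directions is then a separate theorem, see \cite[Appendix K]{Wgrt} and \cite{DR}. The operator $\Omega$ uses the odd elements as well, and does both steps at once. In \eqref{equ:triangular}, the term $\ell$ replaces invariant theory and the terms $1-\tau_e$ remove the directions.

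Proving acyclicity with a Casimir operator is the idea behind the classical Whitehead lemmas. The periplectic algebra has no quadratic Casimir element, and the substitute introduced in \cite{B} is a different operator from ours. Giving each edge its own pair of variables is a standard device. The closest precedent for section \ref{sec:homology} that we know is \cite[section 4]{CKV}, where Conant, Kassabov and Vogtmann label cut edges by new variables to show that their trace map is injective on homology. The contribution of this note is the operator $\Omega$ with Lemmas \ref{lem:triangular} and \ref{lem:casimir}, and the resulting proof. No novelty is claimed for the appendix, whose arguments are variants of those in \cite{Kformal,Wgrt,DR}.

\appendix
\section{Bivalent vertices and tadpoles}\label{app:graphs}
\begin{proof}[Proof of Proposition \ref{prop:graphs}]
Under disjoint union, $\sG$ and $\Gred$ are the free graded commutative algebras on their nonempty connected graphs, and $d$ is a derivation. By the K\"unneth formula it suffices to treat connected graphs. Such a graph is an isolated vertex, or a wheel, or has a vertex of valence at least three. Each of the three types spans a subcomplex, and the first two lie in $\Gred$. Let $\sH$ be the third subcomplex. Let $\sH'\subset\sH$ be the subcomplex of graphs whose vertices are all at least trivalent.

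\emph{The inclusion $\sH'\to\sH$ is a quasi-isomorphism.} Filter both complexes by the number of vertices of valence at least three. The filtration is exhaustive and bounded below. The associated graded differential contracts only edges with a bivalent end. Every graph in $\sH$ is a subdivision of a unique graph $\Gamma_0$ without bivalent vertices, possibly with tadpoles or multiple edges. The subdivisions of $\Gamma_0$ span the direct summand
\[
\Big(\bigotimes_{\text{edges of }\Gamma_0}I\Big)_{\Aut\Gamma_0}
\]
of the associated graded complex. Here $I$ has as a basis the paths $I_m$ with $m\geq1$ edges, with $dI_1=0$ and $dI_m=\sum_{j=1}^m(-1)^{j-1}I_{m-1}$ for $m\ge2$. So $dI_m=I_{m-1}$ for odd $m\ge3$, and $dI_m=0$ otherwise. Thus $H(I)$ is spanned by $I_1$, which proves the claim.

\emph{Graphs with tadpoles do not contribute.} A nonzero graph has no multiple edges, so contraction preserves the number $t$ of tadpoles. Hence $\sH=\bigoplus_t\sH_t$ and $\sH'=\bigoplus_t\sH'_t$ as complexes, and $\sH'_0$ is the span of the admissible graphs. Define $h\Gamma$ as the following sum over the tadpoles of $\Gamma$: move the tadpole to a new vertex, and join this vertex to the old one by a new edge, placed first in the order. The old vertex had valence at least three, so $h$ preserves $\sH_t$. In $dh\Gamma$, contracting the new edge gives back $\Gamma$, once for each tadpole. The other contractions give $-hd\Gamma$. So $dh+hd=t$ on $\sH_t$, and $\sH_t$ is acyclic for $t>0$. Therefore $\sH_0'\to\sH_0\to\sH$ are quasi-isomorphisms.
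\end{proof}

\end{document}
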